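\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title[Abelian varieties without tame hyperelliptic curves]{A note on abelian varieties without tame hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit abelian threefolds over $\Q$, with tame reduction at $2$, which receive no non-constant map from a hyperelliptic curve with tame reduction at $2$, whatever its genus. The obstruction comes from a bound on the ramification of Weierstrass points of semistable curves, and has a version over every number field.
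\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over an algebraically closed field. Then $A$ is a quotient of the Jacobian of some curve, and one can ask whether this curve may be taken to be hyperelliptic. The question is closely tied to the existence of rational curves on the Kummer variety $A/\pm1$ (see e.g.\ \cite{BT}). Pirola \cite{Pirola} showed that a very general complex abelian variety of dimension at least $3$ contains no hyperelliptic curve; see \cite{dJO} for positive characteristic and \cite{NP} for a refinement. Such arguments discard countably many subvarieties of the moduli space, and so give no information over $\Qbar$, where the question is open. The results that are available over $\Qbar$ restrict the genus of the curve. Thus for $g\geq 4$ there are abelian varieties of dimension $g$ which are isogenous to no Jacobian \cite{CO,Tsi1,MZ}, and even ones which are not a quotient of any Jacobian of dimension at most $2g-1$ \cite{Tsi2}.

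In arithmetic situations one usually wants more of the curve, namely that it should be semistable, or tame, at the primes where $A$ is. The purpose of this note is to show that in this form the question has a negative answer. The obstruction lies at the prime $2$ and applies to all genera at once. We do not settle the unrestricted question, in which the curve may be arbitrarily wild; see Remark \ref{rem:scope}.

\subsection{Hyperelliptic curves on Jacobians of plane quartics}
We use the following terminology.

\begin{notation}[Tame curves]
A curve over $\Qbar$ of genus at least $2$ is \emph{tame at $2$} if it has a model over a number field $L$ such that
\begin{itemize}
\item every prime of $L$ above $2$ has odd ramification index, and
\item the model has semistable reduction at each of these primes.
\end{itemize}
\end{notation}

For instance, a curve over $\Q$ whose conductor has trivial wild part at $2$ is tame at $2$, as one can take $L=\Q(\sqrt[n]{2})$ for a suitable odd $n$. Our main example is as follows.

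\begin{theorem}\label{thm:Q}
Let $X/\Q$ be the curve defined by a quartic form in $\Z[x,y,z]$ which is congruent modulo $12$ to
\[x^3y+y^3z+2z^3x+x^2y^2,\]
and let $A$ be its Jacobian. Then $X$ is tame at $2$, but if $C/\Qbar$ is any hyperelliptic curve which is tame at $2$, every morphism $C\to A$ over $\Qbar$ is constant.
\end{theorem}

These curves make up a positive proportion of all plane quartics over $\Q$. The theorem is a case of a result valid over any number field, whose local hypothesis is the following.

\begin{notation}[Property $(\star)$]
Let $F$ be a finite extension of $\Q_2$. A plane quartic over $F$ has property $(\star)$ if, for some uniformiser $\pi$, it is defined by a form in $\cO_F[x,y,z]$ which is congruent modulo $\pi^2$ to
\[x^3y+y^3z+z^3x+\pi x^2y^2.\]
\end{notation}

\begin{theorem}\label{thm:K}
Let $K$ be a number field and $\fp$ a prime above $2$ of ramification index $e$. Let $X/K$ be a plane quartic which has property $(\star)$ over $K_\fp$, let $A$ be its Jacobian, and suppose that $A[2]$ is a semisimple $G_K$-module.

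Let $L/K$ be a finite Galois extension whose ramification groups above $\fp$ are trivial in all upper indices $u>\frac e2-1$, and let $C/L$ be a hyperelliptic curve with semistable reduction at the primes above $\fp$. Then every morphism $C\to A$ over $\Qbar$ is constant.
\end{theorem}

\begin{remark}
For $e=1$ the condition on $L/K$ says that it is unramified above $\fp$. For $e\geq2$ it allows all tamely ramified extensions, and for $e\geq3$ some wild ones as well.

A curve $X$ as in the theorem exists for every $K$ and $\fp$. Indeed, the monodromy group of the family of plane quartics on $2$-torsion is $\mathrm{Sp}_6(\F_2)$ \cite{Harris}, so $A[2]$ is irreducible outside a thin set, and the complement of a thin set is $\fp$-adically dense \cite[Chapter 3]{SerreTopics}.
\end{remark}

\begin{example}
The curve
\[X/\Q:\ x^3y+y^3z+z^3x+2x^2y^2=0\]
has property $(\star)$ over $\Q_2$, and in particular has good reduction at $2$. After replacing $y$ by $-y$, its reduction modulo $3$ is the curve of Lemma \ref{lem:three} below, so $A[2]$ is semisimple. Hence its Jacobian is not a quotient, even over $\Qbar$, of the Jacobian of any hyperelliptic curve over $\Q$ that is semistable at $2$.
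\end{example}

\subsection{Ramification of Weierstrass points}
Theorem \ref{thm:K} is proved by comparing two local statements. In both, $F$ is a finite extension of $\Q_2$ of ramification index $e$, and $G_F^u$ denotes the ramification filtration of its absolute Galois group in the upper numbering. The first says that, high enough in this filtration, the Weierstrass points of a semistable curve can only be permuted in pairs.

\begin{theorem}\label{thm:pairs}
Let $C/F$ be a hyperelliptic curve with semistable reduction. If $u\geq\frac{3e-1}{2}$ then every orbit of $G_F^u$ on the Weierstrass points of $C$ has at most $2$ elements.
\end{theorem}

\begin{remark}
When $C$ has good ordinary reduction, Dokchitser and Morgan \cite{DM} show that the Weierstrass points fall into pairs defined over $F^{nr}$, so that in this case the conclusion holds for the whole inertia group. For other reduction types the orbits of inertia, and even those of $G_F^e$, can be larger, as the next example shows.
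\end{remark}

\begin{example}
Let $F=\Q_2(\pi)$ with $\pi^7=2$, so that $e=7$. The genus $3$ curve
\[C/F:\ y^2+(x^4+\pi)y=x\]
has good reduction. Its Weierstrass points are the points $(-y^2,y)$ with $y^8+2y+\pi=0$. Given one root $y$ of this Eisenstein polynomial, the roots are $y+\pi z$ where $z$ satisfies an equation reducing to $z^8+z=0$. Thus $F^{nr}(y)/F^{nr}$ is Galois with a single ramification break at $7$, and $G_F^7$ permutes the eight Weierstrass points transitively. Theorem \ref{thm:pairs} applies from $u=10$ onwards.
\end{example}

\subsection{Ramification of $2$-torsion on the quartics}
The second statement concerns $G_F^{2e-1}$. By Fontaine's bound \cite{Fontaine}, this is the last ramification group that can act non-trivially on the $2$-torsion of an abelian variety with good reduction.

\begin{proposition}\label{prop:quartic}
Let $X/F$ have property $(\star)$. Then $X$ has good ordinary reduction. If $A$ is its Jacobian and $V_0\subset A[2]$ is the kernel of reduction, a group of order $8$, then the $G_F^{2e-1}$-orbit of every point $P\in A[2]\setminus V_0$ is the whole coset $P+V_0$.
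\end{proposition}

The $2$-torsion of a hyperelliptic Jacobian is generated by differences of Weierstrass points. In the setting of Theorem \ref{thm:pairs} it is therefore generated by points whose orbits have at most $4$ elements. This property does not involve the genus and passes to quotients, whereas Proposition \ref{prop:quartic} shows that $A[2]$ does not have it. For a related infinitesimal constraint on hyperelliptic Jacobians in characteristic $2$, see Landesman \cite{Landesman}.

\begin{remark}\label{rem:scope}
Without a hypothesis on the reduction, any Galois set of even size at least $6$ occurs as the set of Weierstrass points of a hyperelliptic curve over $F$. Our argument therefore does not decide whether the threefolds of Theorem \ref{thm:Q} receive a non-constant map from a hyperelliptic curve that is not tame at $2$.
\end{remark}

\subsection{Layout}
Section \ref{sec:klein} studies a first order deformation of the Klein quartic in characteristic $2$. In Section \ref{sec:proofs} we prove Theorem \ref{thm:pairs} and Proposition \ref{prop:quartic}, and then deduce Theorems \ref{thm:K} and \ref{thm:Q}.

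\subsection{Notation and conventions}
Curves are smooth, projective and geometrically connected. A curve is \emph{hyperelliptic} if it has genus at least $2$ and carries an involution $\iota$ whose quotient has genus $0$. In characteristic $0$ its Weierstrass points are the geometric fixed points of $\iota$. We write $G_K$ for the absolute Galois group of a field $K$.

For a complete discretely valued field $F$ we write $\cO_F$ for the ring of integers, and $v$ for the valuation on $\overline F$ with $v(F^\times)=\Z$. Ramification groups are numbered as in \cite[Chapter IV]{SerreLF}, so that $G_F^u$ is the inertia group for $-1<u\leq0$. For $u\geq0$ they are unchanged when $F$ is replaced by the completion of $F^{nr}$. If $F'/F$ is finite Galois with group $G$, and $u\geq0$, then
\begin{equation}\label{eq:psi}
G_F^u\cap G_{F'}=G_{F'}^{\psi(u)},\qquad\text{where}\qquad \psi(u)=\psi_{F'/F}(u)=\int_0^u(G^0:G^w)\,dw.
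\end{equation}
Throughout, $k$ denotes an algebraic closure of $\F_2$.

\section{The Klein quartic in characteristic $2$}\label{sec:klein}

Let $\Phi=x^3y+y^3z+z^3x$ and let $Y\subset\PP^2_k$ be given by $\Phi=0$. The group $\mu_7$ acts on $k[x,y,z]$, with $x,y,z$ having weights $1,4,2\in\Z/7\Z$ respectively. This action fixes $\Phi$ and has determinant $1$. Consequently the usual identifications of the normal bundle of $Y$ with $\cO_Y(4)$, and of its canonical bundle with $\cO_Y(1)$, are $\mu_7$-equivariant.

\subsection{The $2$-torsion}

\begin{lemma}\label{lem:ordinary}
The curve $Y$ is smooth and ordinary.
\end{lemma}

\begin{proof}
In characteristic $2$ we have $x^3y=\Phi+z\,\partial_z\Phi$, and similarly for $y^3z$ and $z^3x$. A singular point would therefore be one of the three coordinate points, and at each of these one partial derivative of $\Phi$ is non-zero.

The space $H^1(Y,\cO_Y)\cong H^2(\PP^2,\cO(-4))$ has as a basis the inverses of $x^2yz$, $xy^2z$ and $xyz^2$, and Frobenius acts on it by $\eta\mapsto\Phi\eta^2$. This sends $(x^2yz)^{-1}$ to $(xyz^2)^{-1}$, so by symmetry it permutes the basis. Hence $Y$ is ordinary.
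\end{proof}

Let $M\cong\F_2^3$ be the group of $k$-points of order dividing $2$ on the Jacobian of $Y$. As $Y$ is ordinary, there is a canonical isomorphism
\[\omega:M\otimes_{\F_2}k\ \longrightarrow\ H^0(Y,\Omega_Y)=kx\oplus ky\oplus kz\]
(see \cite[Section 3]{Katz}; we identify Jacobians with their duals). It commutes with $\mu_7$. So $\mu_7$ acts non-trivially, and hence irreducibly, on $M$. Since no two of the weights $1,2,4$ sum to zero, $M\otimes M$ has no non-zero $\mu_7$-coinvariants.

\subsection{A first order deformation}
Let $\kappa\in H^1(Y,T_Y)$ be the Kodaira--Spencer class of the deformation $\Phi+\epsilon x^2y^2=0$ over $k[\epsilon]/(\epsilon^2)$, and let $\langle\ ,\ \rangle$ be the Serre duality pairing between $H^1(Y,T_Y)$ and $H^0(Y,\Omega_Y^{\otimes2})$.

\begin{lemma}\label{lem:KS}
For all non-zero $a,b\in M$ we have $\langle\kappa,\omega(a)\omega(b)\rangle\neq0$.
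\end{lemma}

\begin{proof}
The class $\kappa$ is the image of $x^2y^2$, which has weight $3$, in the equivariant exact sequence
\[H^0(Y,T_{\PP^2}|_Y)\longrightarrow H^0(Y,\cO_Y(4))\longrightarrow H^1(Y,T_Y).\]
We first check that $\kappa\neq0$. The map $H^1(Y,\cO_Y)\to H^1(Y,\cO_Y(1))^3$ coming from the Euler sequence is dual to the isomorphism $k^3\to H^0(Y,\cO_Y(1))$, so is injective. Thus $H^0(Y,T_{\PP^2}|_Y)$ is spanned by the nine vector fields $x\partial_x,x\partial_y,\ldots,z\partial_z$. The only one of weight $3$ is $y\partial_x$, which maps to $y\,\partial_x\Phi=x^2y^2+yz^3$. As $x^2y^2$ is not proportional to this on $Y$, we have $\kappa\neq0$.

Now $H^0(Y,\Omega_Y^{\otimes2})$ has basis $x^2,y^2,z^2,xy,yz,zx$, of weights $2,1,4,5,6,3$. The pairing is $\mu_7$-invariant, so $\kappa$ annihilates all of these except $z^2$, and therefore $\langle\kappa,z^2\rangle\neq0$. Writing $\ell(a)$ for the coefficient of $z$ in $\omega(a)$, we obtain
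\[\langle\kappa,\omega(a)\omega(b)\rangle=\ell(a)\,\ell(b)\,\langle\kappa,z^2\rangle.\]
The additive map $\ell:M\to k$ is non-zero and its kernel is stable under $\mu_7$. Since $M$ is irreducible, $\ell$ is injective.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In Sections \ref{ss:pairs} and \ref{ss:quartic} we replace $F$ by the completion of $F^{nr}$. Thus $F$ has residue field $k$, and $v(2)=e$.

\subsection{Proof of Theorem \ref{thm:pairs}}\label{ss:pairs}
We need to know that a function defined over $F$ which vanishes at a point is small on a disc containing the $G_F^u$-orbit of that point. This principle goes back to Krasner, and underlies \cite[Section 1]{Fontaine} and the logarithmic filtration of Abbes and Saito \cite{AS}. We prove the form that we use.

\begin{lemma}\label{lem:disc}
Let $\alpha\in\overline F^\times$ have valuation $\rho>0$. Let $h(s)=\sum_{i\in\Z}a_is^i$ be a non-zero Laurent series over $F$ which converges on the circle $v(s)=\rho$ and vanishes at $\alpha$, and put $\beta=\min_i(v(a_i)+i\rho)$. Then for each rational $u>0$ there is a rational $\delta>0$ such that the disc
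\[D=\{s\in\overline F: v(s/\alpha-1)\geq\delta\}\]
contains the $G_F^u$-orbit of $\alpha$, and $v(h(s))\geq\beta+u$ for all $s\in D$.
\end{lemma}

\begin{proof}
Let $E/F$ be a finite Galois extension containing $\alpha$, of degree $n$ say. It is totally ramified. Choose a uniformiser $\varpi$ of $E$ and let $\phi$ be its minimal polynomial, so that $\phi$ is Eisenstein and $\cO_E=\cO_F[\varpi]$. With $\psi=\psi_{E/F}$, consider the disc
\[B=\{t\in\overline F: n\,v(t-\varpi)\geq\psi(u)+1\}.\]
It contains the $G_F^u$-orbit of $\varpi$, by the definition of the upper numbering. For $t\in B$, Herbrand's formula \cite[IV \S3, Lemma 3]{SerreLF} gives
\begin{equation}\label{eq:herbrand}
v(\phi(t))\ \geq\ \frac1n\sum_{\tau\in\Gal(E/F)}\min\big(n\,v(\tau\varpi-\varpi),\ \psi(u)+1\big)\ =\ u+1.
\end{equation}

Write $\alpha=p(\varpi)$, where $p(t)=t^{n\rho}p_0(t)$ and $p_0\in\cO_F[t]$ has unit constant term. Put $D=p(B)$. Being the image of a closed disc under a non-constant polynomial, $D$ is a closed disc, and it contains the $G_F^u$-orbit of $\alpha$. Since $\psi(u)>0$ we have $v(p(t)/\alpha-1)>0$ for all $t\in B$, so $D$ has the stated shape.

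The polynomial $p$ maps the circle $v(t)=1/n$ into the circle $v(s)=\rho$. So $h\circ p$ is an analytic function on the former circle, defined over $F$, all of whose values have valuation at least $\beta$. It vanishes at $\varpi$ and its conjugates, hence $h\circ p=\phi\cdot h_1$ with $h_1$ analytic on this circle. The minimum of the valuation on a circle is additive in products, and for $\phi$ it equals $1$. Thus the values of $h_1$ have valuation at least $\beta-1$, and the result follows from \eqref{eq:herbrand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
We may take $u=\frac{3e-1}2$. Suppose that $w$ is a Weierstrass point whose $G_F^u$-orbit has at least $3$ elements.

The involution $\iota$ extends to the stable model of $C$ over $\cO_F$, and fixes the reduction $\overline w$ of $w$. The completed local ring of the model at $\overline w$ is either $\cO_F[[s]]$, or $\cO_F[[s,s']]/(ss'-c)$ for some $c\in\cO_F$ of valuation $m\geq1$ (see \cite[Section 10.3]{Liu}). The function $s$ identifies the points of $C(\overline F)$ reducing to $\overline w$ with the disc $v(s)>0$ in the first case, and with the annulus $0<v(s)<m$ in the second. This identification is $G_F$-equivariant, and $\iota$ is given by a power series, respectively a Laurent series, $\iota(s)=\sum b_is^i$ over $\cO_F$. Put $\alpha=s(w)$ and $\rho=v(\alpha)$. By assumption $\alpha\neq0$, and $\iota$ has at least $3$ fixed points on the circle $v(s)=\rho$. These are zeros of
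\[h(s)=\frac{\iota(s)}{s}-1=\sum_ia_is^i,\qquad a_i\in\cO_F.\]
Let $\beta=\min_i(v(a_i)+i\rho)$. By the theory of Newton polygons, this minimum is attained at two indices $i$ and $j$ with $j\geq i+3$.

\begin{claim}
We have $\beta\geq\frac12$.
\end{claim}

\begin{proof}[Proof of claim]
Since $v(a_i)>v(a_j)\geq0$ we have $v(a_i)\geq1$. This proves the claim if $i\geq0$, so assume that $i<0$.

In the case of a disc we must have $i=-1$, and so $j>0$. Then $\beta\geq1-\rho$ and $\beta\geq\rho$, whence $\beta\geq\frac12$.

In the case of an annulus, $\iota(s)$ has no zeros, so a single term $b_rs^r$ has strictly smaller valuation than all the others throughout the annulus. Thus $v(\iota(s))=v(b_r)+r\,v(s)$. As $\iota$ is an involution, either $r=-1$, or $r=1$ and $v(b_1)=0$. If $r=-1$ then the only terms of $h$ that can have minimal valuation are those of index $-2$ and $0$, contradicting $j\geq i+3$. So $r=1$, and $v(h(s))\geq0$ on the whole annulus. Letting $v(s)$ tend to $m$ shows that
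\[v(a_l)+lm\geq0\qquad\text{for all }l.\]
In particular $\beta\geq -i(m-\rho)\geq1-\rho$. If $j>0$ then also $\beta\geq\rho$, and again $\beta\geq\frac12$. If $j\leq0$ then
\[\beta\ \geq\ \beta+j(m-\rho)\ =\ v(a_j)+jm\ >\ v(a_i)+im\ \geq\ 0,\]
and since $v(a_j)+jm$ is an integer we get $\beta\geq1$.
\end{proof}

Now expand $h$ about $\alpha$ as
\[h\big(\alpha(1+z)\big)=\sum_{l\geq1}c_lz^l,\qquad c_l=\sum_{r\in\Z}\binom{r}{l}a_r\alpha^r.\]
Visibly $v(c_l)\geq\beta$ for all $l$. A non-trivial involution of a curve in characteristic $0$ has derivative $-1$ at each of its fixed points, so
\[c_1=\alpha h'(\alpha)=\iota'(\alpha)-1=-2.\]

Let $\delta$ be as in Lemma \ref{lem:disc}. The minimum valuation of this power series on the disc $v(z)\geq\delta$ is $\min_l(v(c_l)+l\delta)$, and by the lemma it is at least $\beta+u$. Taking $l=1$ gives
\[e+\delta\geq\beta+u.\]
On the other hand the series has at least $3$ zeros in this disc, so the minimum is attained at some $l\geq3$. Comparing with $l=1$ gives
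\[\beta+3\delta\leq e+\delta.\]
Eliminating $\delta$ we find $2u\leq3e-3\beta\leq3e-\frac32$, which contradicts $2u=3e-1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quartic}}\label{ss:quartic}
Let $T\cong\Z_2^3$ be the $2$-adic Tate module of the group of $k$-points of the Jacobian of $Y$, so that $T/2T=M$. Let $R$ be a complete Noetherian local ring with residue field $k$ and maximal ideal $\mathfrak m$. To the Jacobian of a lift of $Y$ to $R$, Serre--Tate theory attaches a $\Z_2$-bilinear form
\[q:T\times T\longrightarrow1+\mathfrak m,\]
compatibly with base change and with isomorphisms. It also identifies the formal group of this Jacobian with $\Hom(T,\widehat{\mathbb G}_m)$. We use the following two facts.

\begin{itemize}
\item[(a)] The $2$-divisible group of the Jacobian is the pushout of the extension $0\to T\to T\otimes\Q_2\to T\otimes\Q_2/\Z_2\to0$ along $a\mapsto q(a,\cdot)$ \cite[Section 2]{Katz}. In particular, suppose that $R=\cO_F$, that $P$ is a $2$-torsion point reducing to the class of $a\in T$, and that $\sigma\in G_F$. Then $\sigma P-P\in\Hom(T,\mu_2)$ is the map
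\[b\longmapsto\sigma\big(\sqrt{q(a,b)}\big)\big/\sqrt{q(a,b)}.\]
\item[(b)] The Kodaira--Spencer pairing of the differentials attached to $a,b\in T$ is $d\log q(a,b)$ \cite[Main Theorem 3.7.1]{Katz}. For a Jacobian, the Kodaira--Spencer map is cup product with the Kodaira--Spencer class of the curve.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:quartic}]
The reduction of $X$ is $Y$, which is smooth and ordinary by Lemma \ref{lem:ordinary}. Thus $V_0=\Hom(M,\mu_2)$ has order $8$.

Let $W$ be the ring of Witt vectors of $k$, and let $q_t$ be the form attached to the curve $\Phi+tx^2y^2=0$ over $W[[t]]$. The action of $\mu_7$ lifts to the fibre at $t=0$, so $q_0$ factors through the coinvariants of $T\otimes T$. These vanish by Nakayama's lemma, since those of $M\otimes M$ do. Hence
\[q_t(a,b)\equiv1+\xi(a,b)\,t\pmod{t^2}\]
for some $\xi(a,b)\in W$. By (b), the reduction of $\xi(a,b)$ modulo $2$ is $\langle\kappa,\omega(a)\omega(b)\rangle$. So by Lemma \ref{lem:KS}, $\xi(a,b)$ is a unit whenever $a,b\notin2T$.

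Let $q$ be the form attached to $X$. Modulo $\pi^2$, the curve $X$ agrees with the fibre of this family at $t=\pi$. Therefore
\[v\big(q(a,b)-1\big)=1\qquad\text{for all }a,b\in T\setminus2T.\]
For such $a$ and $b$, the element $\theta=\sqrt{q(a,b)}-1$ satisfies the Eisenstein equation $\theta^2+2\theta+1-q(a,b)=0$. Its difference with its conjugate is $2\sqrt{q(a,b)}$, which has normalised valuation $2e$ in $F(\theta)$. The quadratic extension $F(\theta)/F$ thus has its ramification break at $2e-1$, and so $G_F^{2e-1}$ does not fix $\sqrt{q(a,b)}$.

Finally, let $P\in A[2]\setminus V_0$ reduce to the class of $a\in T\setminus2T$. By (a), the map $\sigma\mapsto\sigma P-P$ is a homomorphism $G_F^{2e-1}\to\Hom(M,\mu_2)$. We have just seen that no non-zero $b\in M$ is annihilated by its image. It is therefore surjective.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:K} and \ref{thm:Q}}

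\begin{proof}[Proof of Theorem \ref{thm:K}]
Put $F=K_\fp$, fix an embedding $\Qbar\subset\overline F$ over $K$, and let $N=G_F^{2e-1}$, viewed as a subgroup of $G_K$. Let $H$ be the closed normal subgroup of $G_K$ that $N$ generates. The hypothesis on $L/K$ shows that $H\subset G_L$. Write $J$ for the Jacobian of $C$.

We first show that the orbits of $N$ on the Weierstrass points of $C$ have at most $2$ elements. Let $F'=LF$, and let $d$ be the ramification index of $F'/F$. By \eqref{eq:psi} we have $N=G_{F'}^{u}$ with $u=\psi_{F'/F}(2e-1)$. If $e=1$ then $d=1$ and $u=1$. If $e\geq2$ then the integrand in \eqref{eq:psi} equals $d$ for $w>\frac e2-1$, so that
\[u\geq d\Big((2e-1)-\big(\tfrac e2-1\big)\Big)=\frac{3de}2.\]
In both cases $u\geq\frac{3de-1}{2}$, and Theorem \ref{thm:pairs} applies to $C/F'$. The group $J[2]$ is generated by the classes $[w-w']$, for Weierstrass points $w$ and $w'$ \cite[IIIa \S2]{Mumford}. It is therefore generated by points whose $N$-orbits have at most $4$ elements.

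Next we show that $A[2]$ is an irreducible $H$-module. By Proposition \ref{prop:quartic}, an $N$-stable subspace of $A[2]$ either lies in $V_0$ or contains it. If $A[2]=U\oplus U'$ with $U$ and $U'$ both $N$-stable, then one of them, say $U$, contains $V_0$. Then $U'\cap V_0=0$, which forces $U'=0$. So $A[2]$ is indecomposable under $N$, and hence under $H$. It is semisimple under $H$ by Clifford's theorem, and is thus irreducible.

We also note that every homomorphism $J\to A$ over $\Qbar$ commutes with $H$. Indeed, each conjugate of $N$ is a pro-$2$ subgroup of an inertia group of $L$ at a prime above $\fp$. Both $J$ and $A$ are semistable at such a prime, so inertia acts unipotently on their $3$-adic Tate modules \cite[Expos\'e IX]{SGA7}, and in particular through a pro-$3$ group. Hence $H$ acts trivially on these Tate modules, and so also on $\Hom_{\Qbar}(J,A)\subset\Hom(T_3J,T_3A)$.

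Now suppose that there is a non-constant morphism $C\to A$ over $\Qbar$. Then the finitely generated free abelian group $\Hom_{\Qbar}(J,A)$ is non-zero, so contains an element $f$ which is not divisible by $2$. For such an $f$ we have $f(J[2])\neq0$. This subgroup is $H$-stable, so $f(J[2])=A[2]$. It follows that $A[2]$ is generated by points whose $N$-orbits have at most $4$ elements. By Proposition \ref{prop:quartic} all such points lie in $V_0$, which is a contradiction.
\end{proof}

It remains to check semisimplicity for the explicit curves.

\begin{lemma}\label{lem:three}
Let $X$ be a plane quartic over a number field $K$, with Jacobian $A$. Suppose that, at some prime with residue field $\F_3$, the curve $X$ reduces to
\[Z:\ x^3y+y^3z-z^3x+x^2y^2=0.\]
Then $A[2]$ is a semisimple $G_K$-module.
\end{lemma}

\begin{proof}
In characteristic $3$ the partial derivatives of this form are $2xy^2-z^3$, $x^3+2x^2y$ and $y^3$, so $Z$ is smooth. We count its points over $\F_3$ and $\F_{27}$.

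There are two points with $y=0$. The others lie on the affine curve $xz^3-z=x^3+x^2$. If $x$ is zero or a non-square then the additive map $z\mapsto xz^3-z$ is bijective, giving one point. If $x=r^2\neq0$ then the equation reads $(rz)^3-rz=r^7+r^5$. This gives three points if $r^7+r^5$ has trace $0$ to $\F_3$, and none otherwise. In particular $\#Z(\F_3)=4$.

Over $\F_{27}$ we have $\mathrm{Tr}(r^7)=\mathrm{Tr}(r^{21})=\mathrm{Tr}(r^{-5})$, and $r\mapsto r^5$ permutes $\F_{27}^\times$. Hence
\[\#Z(\F_{27})=16+\tfrac32\,\#S,\qquad\text{where}\quad S=\{\lambda\in\F_{27}^\times:\mathrm{Tr}(\lambda+\lambda^{-1})=0\}.\]
The set $S$ contains $\pm1$ and is stable under $\lambda\mapsto-\lambda$ and $\lambda\mapsto\lambda^{-1}$. As $-1$ is not a square in $\F_{27}$, every other orbit of the group that these generate has $4$ elements. So $\#S\equiv2\pmod4$, and $\#Z(\F_{27})$ is odd.

Since $\#Z(\F_3)=4$, the characteristic polynomial of Frobenius has the form $t^6+a_2t^4+a_3t^3+3a_2t^2+27$, and then $\#Z(\F_{27})=28+3a_3$. Thus $a_3$ is odd, and modulo $2$ the polynomial is
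\[t^6+t^3+1\qquad\text{or}\qquad(t^2+t+1)(t^4+t^3+t^2+t+1),\]
the displayed factors being irreducible. In the first case $A[2]$ is irreducible. In the second, Frobenius has just two proper non-zero stable subspaces, which are complementary and of dimensions $2$ and $4$. Each is necessarily the orthogonal complement of the other under the Weil pairing. So if one is $G_K$-stable then so is the other, and $A[2]$ is semisimple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Let $K=\Q(\pi)$ with $\pi^7=2$, and let $\fp=(\pi)$, so that $e=7$. Substitute $(\pi^2x,\pi^3y,z)$ for $(x,y,z)$ in the form defining $X$, and divide by $\pi^9$. Since $4=\pi^{14}$, the result is congruent modulo $\pi^5$ to
\[x^3y+y^3z+z^3x+\pi x^2y^2.\]
So $X$ has property $(\star)$ over $K_\fp$. In particular it has good reduction at $\fp$, and is tame at $2$. The polynomial $t^7-2$ has the simple root $-1$ modulo $3$, so $K$ has a prime with residue field $\F_3$. By Lemma \ref{lem:three}, the $G_K$-module $A[2]$ is semisimple.

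Let $C$ be a hyperelliptic curve which is tame at $2$. Choose a model over a number field $L_0$ as in the definition, and let $L$ be the Galois closure of $L_0K$ over $\Q$. Then $L/K$ is tamely ramified above $\fp$, and $C/L$ is semistable at the primes above $\fp$. The result now follows from Theorem \ref{thm:K}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~Abbes and T.~Saito.
\newblock Ramification of local fields with imperfect residue fields.
\newblock {\em Amer. J. Math.}, 124(5):879--920, 2002.

\bibitem{BT}
F.~Bogomolov and Y.~Tschinkel.
\newblock Rational curves and points on K3 surfaces.
\newblock {\em Amer. J. Math.}, 127(4):825--835, 2005.

\bibitem{CO}
C.-L. Chai and F.~Oort.
\newblock Abelian varieties isogenous to a Jacobian.
\newblock {\em Ann. of Math. (2)}, 176(1):589--635, 2012.

\bibitem{DM}
V.~Dokchitser and A.~Morgan.
\newblock A note on hyperelliptic curves with ordinary reduction over $2$-adic fields.
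\newblock arXiv:2203.11254, 2022.

\bibitem{Fontaine}
J.-M. Fontaine.
\newblock Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$.
\newblock {\em Invent. Math.}, 81(3):515--538, 1985.

\bibitem{SGA7}
A.~Grothendieck.
\newblock {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, volume 288 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1972.

\bibitem{Harris}
J.~Harris.
\newblock Galois groups of enumerative problems.
\newblock {\em Duke Math. J.}, 46(4):685--724, 1979.

\bibitem{dJO}
A.~J. de~Jong and F.~Oort.
\newblock Hyperelliptic curves in abelian varieties.
\newblock {\em J. Math. Sci.}, 82(1):3211--3219, 1996.

\bibitem{Katz}
N.~M. Katz.
\newblock Serre--Tate local moduli.
\newblock In {\em Surfaces alg\'ebriques}, volume 868 of {\em Lecture Notes in Mathematics}, pages 138--202. Springer, 1981.

\bibitem{Landesman}
A.~Landesman.
\newblock The Torelli map restricted to the hyperelliptic locus.
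\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 8:354--378, 2021.

\bibitem{Liu}
Q.~Liu.
\newblock {\em Algebraic geometry and arithmetic curves}.
\newblock Oxford University Press, 2002.

\bibitem{MZ}
D.~Masser and U.~Zannier.
\newblock Abelian varieties isogenous to no Jacobian.
\newblock {\em Ann. of Math. (2)}, 191(2):635--674, 2020.

\bibitem{Mumford}
D.~Mumford.
\newblock {\em Tata lectures on theta II}, volume 43 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, 1984.

\bibitem{NP}
J.~C. Naranjo and G.~P. Pirola.
\newblock Hyperelliptic Jacobians and isogenies.
\newblock arXiv:1705.10154, 2017.

\bibitem{Pirola}
G.~P. Pirola.
\newblock Curves on generic Kummer varieties.
\newblock {\em Duke Math. J.}, 59(3):701--708, 1989.

\bibitem{SerreLF}
J.-P. Serre.
\newblock {\em Local fields}, volume 67 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1979.

\bibitem{SerreTopics}
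J.-P. Serre.
\newblock {\em Topics in Galois theory}.
\newblock Jones and Bartlett, 1992.

\bibitem{Tsi1}
J.~Tsimerman.
\newblock The existence of an abelian variety over $\Qbar$ isogenous to no Jacobian.
\newblock {\em Ann. of Math. (2)}, 176(1):637--650, 2012.

\bibitem{Tsi2}
J.~Tsimerman.
\newblock Abelian varieties are not quotients of low-dimension Jacobians.
\newblock Preprint, 2023.

\end{thebibliography}

\end{document}
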